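\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\barm}{\overline{M}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\grad}{\operatorname{grad}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[C--projectively compact Einstein metrics]
{C--projectively compact Einstein metrics;\\
the Goldberg problem and CR boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  C--projective compactification applies to quasi--K\"ahler metrics,
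  and we ask whether the Einstein equation forces such a metric to be
  K\"ahler. In every even dimension at least four, we construct compact
  manifolds with boundary whose interior carries a c--projectively
  compact almost K\"ahler Einstein metric with non--integrable almost
  complex structure. Hence the analogue of the Goldberg conjecture
  fails for asymptotically complex hyperbolic manifolds, which answers
  a question of Matsumoto. On the other hand, we prove that in real
  dimension at least six, a c--projectively compact quasi--K\"ahler
  Einstein metric is K\"ahler as soon as one compact boundary component
  is an integrable CR manifold. In dimension four the Nijenhuis tensor
  either vanishes or has one exceptional rate of decay. Our example
  attains this rate, and its boundary is a non--embeddable CR manifold.
  For the Einstein equation of the canonical connection, which
  describes reductions of c--projective holonomy, there is no
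  exceptional dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $\barm$ be a compact manifold of dimension $2m\geq 4$ with boundary
$\partial M$ and interior $M$. If $M$ is a strictly pseudoconvex domain
in $\mathbb C^m$, then the complete K\"ahler--Einstein metric of Cheng
and Yau ties the geometry of $M$ to the CR geometry of $\partial M$,
see \cite{Feff,CY}. \v Cap and Gover \cite{CG} introduced a general
framework for relations of this kind, in which the object that extends
to the boundary is the almost c--projective structure of the metric.
Their theory does not need an integrable almost complex structure $J$.
It applies to all quasi--K\"ahler metrics, and in particular to almost
K\"ahler metrics, for which the fundamental two--form is closed. They
show that a c--projectively compact metric is always asymptotically
Einstein. This raises the question of whether there are exact Einstein
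metrics in this class which are not K\"ahler.

For closed almost K\"ahler manifolds, the corresponding question is the
conjecture of Goldberg \cite{Goldberg} that the Einstein equation
implies integrability. Sekigawa \cite{Sekigawa} proved it for
non--negative scalar curvature, and we refer to \cite{AD} for a survey.
Some global assumption is necessary. There are incomplete Ricci flat
counterexamples in dimension four \cite{NP,Armstrong}, and there are
complete homogeneous ones in higher dimensions \cite{ADM}, in which the
Nijenhuis tensor has constant length. For manifolds which are K\"ahler
at infinity, Ghosh \cite{Ghosh} has recently obtained rigidity theorems
in the asymptotically locally Euclidean and asymptotically locally flat
cases. In negative curvature, the natural class is that of
asymptotically complex hyperbolic metrics \cite{Biquard}, which
contains the metrics considered here. For this class Matsumoto
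\cite{Matsumoto} points out that it is not known whether an Einstein
metric can be non--K\"ahler and satisfy even the weak condition that
its fundamental two--form is co--closed.

In this article we answer the question in all dimensions, both with and
without the assumption that the boundary is an integrable CR manifold.
Theorem \ref{thm4.4} gives c--projectively compact almost K\"ahler
Einstein metrics with compact $\barm$ and non--integrable $J$ for every
$m\geq 2$. In the opposite direction, Theorem \ref{thm3.3} shows that
for $m\geq 3$ a c--projectively compact quasi--K\"ahler Einstein metric
is K\"ahler if and only if its boundary is CR. No assumption is made on
the curvature or the topology of the interior. For $m=2$ the boundary
is always CR, so the examples show that real dimension four is a true
exception. There we prove that a non--zero Nijenhuis tensor must decay
exactly like $\rho^{3/2}$, where $\rho$ is a defining function.

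One may also impose the Einstein equation on the canonical connection
instead of the Levi--Civita connection. This is the condition for a
normal solution of the metricity equation, and thus for a reduction of
c--projective holonomy, see Section 3.6 of \cite{CG} and \cite{FG}. For
this equation Theorem \ref{thm3.3} gives integrability for all $m\geq
2$ when the boundary is CR.

The rigidity theorem is not a consequence of the linearized equations,
which do have decaying solutions. In Section \ref{2} we derive a
conservation law that is quadratic in the Nijenhuis tensor. It comes
from closedness of the first Chern form, and is related in spirit to
the identities in \cite{Sekigawa,Armstrong,ADM}. In Section \ref{3} we
show that three types of leading term are allowed by the linear
equations, and that the conservation law rules out two of them. A
Carleman estimate at infinity, of the kind used by Mazzeo \cite{Mazzeo}
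in the real hyperbolic setting, then completes the proof.

The third type of leading term exists only for $m=2$, and in Section
\ref{4} we realize it by an explicit metric on a disc bundle over a
hyperbolic surface. This is a half conformally flat Einstein metric
with local $SL(2,\mathbb R)$ symmetry. The reduction of such metrics to
ordinary differential equations, and the existence of algebraic
solutions, are known for $SU(2)$ from the work of Tod \cite{Tod} and
Hitchin \cite{Hitchin,Hitchin2}. The point here is that one solution
carries a compatible symplectic form and admits a c--projective
compactification. To pass to higher dimensions, we show that the disc
bundle construction of Calabi \cite{Calabi} and B\'erard-Bergery
\cite{BB} can be carried out smoothly up to the boundary.

We do not settle the Goldberg conjecture for closed manifolds, and we
do not classify the exceptional metrics in dimension four.

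\section{Quasi--K\"ahler Einstein metrics}\label{2}

\subsection{C--projective compactness}\label{2.1}
Throughout, $M$ is connected and all metrics are positive definite. An
almost Hermitean metric $g$ on $(M,J)$ is quasi--K\"ahler if and only
if there is a connection $\nabla$ preserving $g$ and $J$ whose torsion
$T$ is conjugate linear in both arguments \cite[Proposition 7]{CG}.
This \textit{canonical connection} is unique, and $T$ is a non--zero
constant multiple of the Nijenhuis tensor. The metric is K\"ahler if
and only if $T=0$. We write $\om=g(J\cdot,\cdot)$. Metrics with
$d\om=0$ are quasi--K\"ahler, and they are called \textit{strictly
  almost K\"ahler} if $T$ does not vanish identically.

The metric is \textit{c--projectively compact} if, for a defining
function $\rho\geq0$, the c--projective modification of $\nabla$ by
$d\rho/2\rho$ is smooth up to the boundary. Then $J$ is smooth on
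$\barm$, and it induces an almost CR structure on $H=T\partial M\cap
JT\partial M$. We include in the term the two standing assumptions of
\cite{CG}: this structure is non--degenerate, and along $\partial M$
the Nijenhuis tensor has values in $T\partial M$.

Put $\theta=-d\rho\circ J$. By \cite[Lemma 5]{CG}, the first assumption
says that $\theta$ is a contact form on $\partial M$, and the second
that $d\theta$ is $J$--invariant along $\partial M$. If $J$ is smooth
on $\barm$ and has these two properties, then by \cite[Theorems 8 and
20]{CG} a quasi--K\"ahler metric is c--projectively compact if and only
if near $\partial M$
\begin{equation}\label{form}
g=C\,\frac{d\rho^2+\theta^2}{\rho^2}+\frac h\rho .
\end{equation}
Here $C\neq0$ is locally constant, $h$ is Hermitean and smooth up to
the boundary, and $h(\xi,J\zeta)=Cd\theta(\xi,\zeta)$ along $\partial
M$ for $\zeta\in H$. Such a metric is complete if $\barm$ is compact.
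For our examples the following criterion is convenient.

\begin{lemma}\label{lem2.1}
  Let $J$ be smooth on $\barm$ and let $g$ be an almost K\"ahler metric
  on $(M,J)$. Suppose that for some global defining function $\rho$
\begin{equation}\label{star}
\begin{gathered}
\theta\text{ restricts to a contact form on }\partial M,\text{ and}\\
\om_0:=\om+\tfrac12d(\theta/\rho)\text{ is smooth on }\barm .
\end{gathered}
\end{equation}
  Then $g$ is c--projectively compact.
\end{lemma}
\begin{proof}
  Define the Hermitean form $h$ on $M$ by \eqref{form} with
  $C=\frac12$. Then
  $h(\xi,J\eta)=\frac12d\theta(\xi,\eta)-\rho\,\om_0(\xi,\eta)$. So $h$
  is smooth on $\barm$ with the required boundary values, and $d\theta$
  is $J$--invariant along $\partial M$.
\end{proof}

\subsection{Torsion and Ricci curvature}\label{2.2}
We write $R$ for the curvature of $\nabla$ and $\Ric^\nabla(Y,Z)$ for
the trace of $X\mapsto R(X,Y)Z$. The corresponding objects for the
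Levi--Civita connection $\nabla^g$ are $R^g$ and $\Ric^g$.

\begin{definition}\label{def2.2}
  A quasi--K\"ahler metric $g$ is \textit{Einstein} if $\Ric^g=\lambda
  g$, and \textit{$\nabla$--Einstein} if $\Ric^\nabla=\lambda g$, for a
  constant $\lambda$.
\end{definition}

Let $e_i$ be a local frame of $T^{1,0}M$ with $g(e_i,\bar
e_j)=\delta_{ij}$. Indices denote components in this frame, $\nabla_i$
and $\nabla_{\bar i}$ denote components of covariant derivatives, and
repeated indices are summed. We have $T(e_i,\bar e_j)=0$ and
$T(e_i,e_j)=N_{ijk}\bar e_k$, where $N_{ijk}=-N_{jik}$. Put
$$
\Phi_{ijk}=N_{ijk}+N_{jki}+N_{kij},\qquad D_{jk}=\nabla_{\bar i}N_{ijk}.
$$
The two--form $\ka(X,Y)=g(R(X,Y)e_i,\bar e_i)$ is the curvature of the
Hermitean line bundle $\Lambda^mT^{1,0}M$. Hence it is closed and
purely imaginary. We denote its $(2,0)$--part by $\psi_{jk}=\ka_{jk}$.

The first Bianchi identity equates the cyclic sums of $R(X,Y)Z$ and of
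$(\nabla_XT)(Y,Z)+T(T(X,Y),Z)$. Inserting $(e_i,e_k,\bar e_j)$ and
separating types gives
\begin{equation}\label{B1}
\begin{aligned}
R(e_i,e_k)\bar e_j&=\nabla_{\bar j}N_{ikl}\,\bar e_l,\\
R(e_k,\bar e_j)e_i-R(e_i,\bar e_j)e_k&=N_{ikp}\bar N_{pjl}\,e_l .
\end{aligned}
\end{equation}
Inserting $(e_i,e_j,e_k)$ and using the first line of \eqref{B1} gives
\begin{equation}\label{B2}
\nabla_iN_{jkl}+\nabla_jN_{kil}+\nabla_kN_{ijl}=0,\qquad
\nabla_{\bar l}\Phi_{ijk}=0 .
\end{equation}
In particular,
\begin{equation}\label{psi}
\psi_{jk}=-\nabla_{\bar i}N_{jki}=D_{jk}-D_{kj}.
\end{equation}

\begin{lemma}\label{lem2.2}
  If $g$ is Einstein or $\nabla$--Einstein, then
$$
D_{jk}=\tfrac12\psi_{jk},\qquad
\ka_{k\bar j}=\lambda\delta_{kj}+Q_{k\bar j},
$$
  where $Q$ is a universal expression which is bilinear in $N$ and
  $\bar N$. On tensors $N$ with $\Phi=0$ it is given by $Q_{k\bar
    j}=\epsilon N_{kip}\bar N_{jpi}$, where $\epsilon=2$ in the
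  Einstein case and $\epsilon=1$ in the $\nabla$--Einstein case. In the
  latter case we also have $\psi=0$.
\end{lemma}
\begin{proof}
  Taking traces in \eqref{B1}, we get $\Ric^\nabla_{jk}=-D_{jk}$ and
  $\Ric^\nabla_{\bar jk}=\ka_{k\bar j}-N_{kip}\bar N_{jpi}$. This
  settles the $\nabla$--Einstein case.

  Put $A_{ijk}=N_{jki}-\frac12\Phi_{ijk}$, and define a real tensor $A$
  by $A_{e_i}e_j=A_{ijk}\bar e_k$ and $A_{e_i}\bar e_j=0$. Then
  $A_{ijk}=-A_{ikj}$ and $A_{jik}-A_{ijk}=N_{ijk}$, so $\nabla+A$ is
  metric and torsion free. Therefore
$$
R^g(X,Y)=R(X,Y)+(\nabla_XA)_Y-(\nabla_YA)_X+A_{T(X,Y)}+[A_X,A_Y].
$$
  Taking traces and using $\nabla_{\bar l}\Phi=0$, we obtain
\begin{align*}
\Ric^g_{jk}&=-D_{jk}+\nabla_{\bar i}A_{jki}=-D_{jk}-D_{kj},\\
\Ric^g_{\bar jk}&=\Ric^\nabla_{\bar jk}
 -\big(A_{ikp}\bar A_{jpi}-A_{pki}\bar N_{ijp}\big).
\end{align*}
  If $\Phi=0$, then the last bracket equals $N_{kip}(\bar N_{ipj}+\bar
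  N_{jip})=N_{kip}\bar N_{jpi}$. Together with \eqref{psi}, this proves
  the claim.
\end{proof}

\subsection{A conservation law}\label{2.3}
Recall that $d\ka(X,Y,Z)$ is the cyclic sum of
$(\nabla_X\ka)(Y,Z)+\ka(T(X,Y),Z)$. In the situation of Lemma
\ref{lem2.2}, the equation $d\ka=0$ thus reads
\begin{gather}
\nabla_{\bar j}\psi_{ik}+\nabla_iQ_{k\bar j}-\nabla_kQ_{i\bar j}
 -N_{ikp}\bar\psi_{pj}=0,\label{dk1}\\
\textstyle\sum_{\mathrm{cycl}(ijk)}
 \big(\nabla_i\psi_{jk}+N_{ijp}\ka_{\bar pk}\big)=0 .\label{dk2}
\end{gather}
The first term in \eqref{dk1} is linear in $N$ and the others are
quadratic. We remove the linear term by differentiating once more.

\begin{prop}\label{prop2.3}
  Suppose that $g$ is Einstein or $\nabla$--Einstein, and put
$$
V_k=\nabla_iQ_{k\bar i}-\nabla_kQ_{i\bar i}-N_{ikp}\bar\psi_{pi},
\qquad W_k=\tfrac12N_{ijk}\bar\psi_{ij}.
$$
  Then $\nabla_{\bar k}V_k+\overline{\nabla_{\bar k}W_k}=0$.
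\end{prop}
\begin{proof}
  The trace of \eqref{dk1} is $V_k=-\nabla_{\bar i}\psi_{ik}$. Since
  $\psi$ is skew symmetric, the Ricci identity gives
$$
2\nabla_{\bar k}\nabla_{\bar i}\psi_{ik}
=(R(\bar e_k,\bar e_i)\psi)_{ik}+\bar N_{ikp}\nabla_p\psi_{ik}.
$$
  By the conjugate of the first line of \eqref{B1}, the curvature term
  is $\bar D_{kl}\psi_{lk}-\bar
  D_{il}\psi_{il}=-\bar\psi_{ik}\psi_{ik}$. By \eqref{psi} this equals
  $(\nabla_p\bar N_{ikp})\psi_{ik}$. So the right hand side is
  $\nabla_p(\bar N_{ikp}\psi_{ik})=2\overline{\nabla_{\bar p}W_p}$.
\end{proof}

\subsection{Adapted frames}\label{2.4}
Now let $g$ be c--projectively compact. We work near one component of
$\partial M$ and rescale $g$ so that $C=\frac12$ there. Latin indices
run over $0,\dots,n$, where $n=m-1$, and Greek indices run over
$1,\dots,n$.

Near a boundary point, choose a frame $Z_i$ of $T^{1,0}\barm$ with
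$Z_0\rho=1$, $Z_\al\rho=0$, $h(Z_0,\bar Z_\al)=0$ and $h(Z_\al,\bar
Z_\be)=\delta_{\al\be}$. With $x=\sqrt\rho$, a unitary frame for $g$ is
$$
e_0=\rho\,\big(1+\rho h(Z_0,\bar Z_0)\big)^{-1/2}Z_0,\qquad
e_\al=xZ_\al .
$$
Let $\mathcal A$ be the ring of functions which are smooth in $x$ and
the boundary coordinates. If $f\in\rho^s\mathcal A$, then $e_0f$ and
$\bar e_0f$ equal $sf$ modulo $x\rho^s\mathcal A$, while $e_\al f$ and
$\bar e_\al f$ lie in $x\rho^s\mathcal A$.

The boundary condition on $h$ gives $\theta([Z_\al,\bar
Z_\be])=2i\delta_{\al\be}$ on $\partial M$. Hence $[\bar
e_\al,e_\be]\equiv\delta_{\al\be}(e_0-\bar e_0)$, where $\equiv$ means
that the frame components agree modulo $x\mathcal A$. Since $T(e_i,\bar
e_j)=0$, the derivative $\nabla_{\bar e_i}e_j$ is the $(1,0)$--part of
$[\bar e_i,e_j]$. Together with $\nabla g=0$ this yields
\begin{equation}\label{conn}
\begin{aligned}
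\nabla_{\bar e_0}e_0&\equiv e_0,&\nabla_{\bar e_0}e_\be&\equiv\tfrac12e_\be,&
\nabla_{\bar e_\al}e_0&\equiv0,&\nabla_{\bar e_\al}e_\be&\equiv\delta_{\al\be}e_0,\\
\nabla_{e_0}e_0&\equiv-e_0,&\nabla_{e_0}e_\be&\equiv-\tfrac12e_\be,&
\nabla_{e_\al}e_0&\equiv-e_\al,&\nabla_{e_\al}e_\be&\equiv0 .
\end{aligned}
\end{equation}
So if the components of a tensor lie in $\rho^s\mathcal A$, the same
holds for its covariant derivative, and the coefficient of $\rho^s$ can
be computed algebraically from \eqref{conn}.

The tensor $T$ is smooth on $\barm$, and $d\rho\circ T$ vanishes on
$\partial M$. It follows that $N_{\al\be\ga}\in x\mathcal A$, and that
all other components of $N$ lie in $\rho\mathcal A$. The coefficient of
$x$ in $N_{\al\be\ga}$ is a non--zero multiple of the Nijenhuis tensor
of the almost CR structure. Thus, \emph{if the boundary component is
  CR, then all components of $N$ lie in $\rho\mathcal A$}.

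\section{The case of a CR boundary}\label{3}

In this section $g$ is c--projectively compact and either Einstein or
$\nabla$--Einstein. We assume that $Y$ is a compact component of
$\partial M$ whose almost CR structure is integrable, and we use the
normalization of Section \ref{2.4} near $Y$.

\subsection{The leading term of the torsion}\label{3.1}
We say that $N$ has \textit{order} $s$ along $Y$ if $s$ is the largest
number such that $|N|_g=O(\rho^s)$ near $Y$. By Section \ref{2.4},
either $|N|_g=O(\rho^s)$ for all $s$, or $N$ has an order
$s\in\{1,\frac32,2,\dots\}$.

\begin{prop}\label{prop3.1}
  If $N$ has finite order $s$ along $Y$, then $m=2$, $s=\frac32$, and
  $g$ is not $\nabla$--Einstein.
\end{prop}
\begin{proof}
  Fix a point of $Y$ at which the coefficient of $\rho^s$ in $N$ is
  non--zero. Denote the coefficients of $\rho^s$ in $N_{\al\be\ga}$,
  $N_{\al\be0}$, $N_{0\al\be}$ and $N_{0\al0}$ at this point by
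  $a_{\al\be\ga}$, $b_{\al\be}$, $c_{\al\be}$ and $q_\al$,
  respectively. In this proof, a quantity that is linear in $N$ stands
  for its coefficient of $\rho^s$, and a quadratic one for its
  coefficient of $\rho^{2s}$.

  We begin with the linear equations. Take $(i,j,k)=(0,\al,\be)$ in the
  first equation of \eqref{B2}. For $l=\ga$ the three terms are
  $(s+\frac32)a_{\al\be\ga}$, $-a_{\al\be\ga}$ and $-a_{\al\be\ga}$.
  For $l=0$ they are $(s+2)b_{\al\be}$, $-b_{\al\be}-c_{\be\al}$ and
  $-b_{\al\be}+c_{\al\be}$. Since $s\neq\frac12$, we get
\begin{equation}\label{lin1}
a=0,\qquad c_{\al\be}-c_{\be\al}=-s\,b_{\al\be}.
\end{equation}
  In the same way, \eqref{conn} and the first equality in \eqref{psi}
  give
\begin{gather*}
D_{\al\be}=(s-m)c_{\al\be}+b_{\al\be},\qquad
D_{\al0}=(s-m-\tfrac12)q_\al,\qquad D_{0\al}=q_\al,\\
\psi_{\al\be}=(n+2-s)b_{\al\be}-c_{\al\be}+c_{\be\al}=(m+1)b_{\al\be}.
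\end{gather*}
  By Lemma \ref{lem2.2}, $D$ is skew symmetric and
  $\psi_{0\al}=2q_\al$. Hence
\begin{equation}\label{lin2}
(s-m)(c_{\al\be}+c_{\be\al})=0,\qquad (s-m+\tfrac12)q_\al=0 .
\end{equation}
  Finally, \eqref{dk1} shows that $\nabla_{\bar0}\psi=O(\rho^{2s})$, so
\begin{equation}\label{lin3}
(s-1)b_{\al\be}=0,\qquad (s-\tfrac32)q_\al=0 .
\end{equation}
  Equations \eqref{lin1}--\eqref{lin3} leave three possibilities:
\begin{itemize}
\item[(i)] $s=m$, $b=0$, $q=0$, and $c\neq0$ is symmetric.
\item[(ii)] $s=1$, $q=0$, and $c=-\frac12b\neq0$. Since $b$ is skew
  symmetric, this requires $m\geq3$.
\item[(iii)] $m=2$, $s=\frac32$, $b=0$, $c=0$, and $q\neq0$.
\end{itemize}
  In cases (ii) and (iii) we have $\psi\neq0$, so $g$ is not
  $\nabla$--Einstein. It remains to exclude (i) and (ii).

  In both cases the leading coefficient of $\Phi$ vanishes, since
  $\Phi_{0\al\be}=(1-s)b_{\al\be}$. Lemma \ref{lem2.2} therefore gives
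$$
Q_{0\bar0}=\epsilon\,c_{\al\be}\bar c_{\be\al},\qquad
Q_{\al\bar\al}=-2\epsilon\Re(b_{\al\be}\bar c_{\al\be}).
$$
  By \eqref{conn} we have $\nabla_\al
  Q_{0\bar\al}=Q_{\al\bar\al}-nQ_{0\bar0}$ and
  $\nabla_0Q_{\al\bar\al}=2sQ_{\al\bar\al}$. Since $q=0$, this leads to
$$
V_0+\bar W_0=-(2s-1)Q_{\al\bar\al}-nQ_{0\bar0}
 +c_{\al\be}\bar\psi_{\be\al}+\tfrac12\bar b_{\al\be}\psi_{\al\be}.
$$
  In case (i) this equals $-n\epsilon|c|^2$. In case (ii) we have
  $\epsilon=2$, and it equals
$$
\big(-2+\tfrac n2+\tfrac{m+1}2+\tfrac{m+1}2\big)|b|^2=\tfrac{3n}2|b|^2 .
$$
  On the other hand, \eqref{conn} gives $\nabla_{\bar
    k}V_k=(2s-m)V_0$, and likewise for $W$. As $2s\neq m$ in both
  cases, Proposition \ref{prop2.3} implies $V_0+\bar W_0=0$, a
  contradiction.
\end{proof}

In case (iii) the same computation gives no information. There the
terms involving $Q$ contribute $-4|q|^2$ to $V_0+\bar W_0$, and those
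involving $\psi$ contribute $4|q|^2$. We will see in Section \ref{4}
that this case does occur.

\subsection{Unique continuation from the boundary}\label{3.2}
Consider the bundle $\mathcal
S=\Lambda^{*,0}\otimes(\Lambda^{1,0}\oplus\mathbb C)$ with the operator
$$
\mathcal D=\sqrt2\,(e^i\wedge\nabla_i-\iota_{e_i}\nabla_{\bar i}),
$$
where $e^i$ is the dual frame, and the exterior and interior products
act on the first factor. This is an operator of Dirac type. Its symbol
$\mathsf c(\eta)$ at a real covector $\eta$ is skew--adjoint with
square $-|\eta|^2$.

View $N$ as a $(2,0)$--form with values in $\Lambda^{1,0}$, so that
$U=(N,\psi)$ is a section of $\mathcal S$. The components of $\mathcal
DU$ are given by \eqref{B2}, by the equation $D=\frac12\psi$, by
\eqref{dk2}, and by the trace of \eqref{dk1}. Each term of $\nabla Q$
contains an undifferentiated factor $N$ or $\bar N$. Hence
\begin{equation}\label{dirac}
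\mathcal DU=\mathcal BU
\end{equation}
for a smooth real linear bundle map $\mathcal B$. By Section \ref{2.4},
$\mathcal B$ is bounded near $Y$.

\begin{prop}\label{prop3.2}
  If $|N|_g=O(\rho^s)$ near $Y$ for all $s$, then $N=0$ on $M$.
\end{prop}
\begin{proof}
  Put $r=-\log\rho$ and $X=\grad r/|dr|^2$. We work on a collar
  $\{r>r_0\}$ of $Y$ with $r_0$ large. Norms and inner products are
  those of $L^2$ with respect to $g$. By $\delta$ and $K$ we denote
  positive constants that may change from line to line.

  In an adapted frame we have $X\equiv-\frac12(e_0+\bar e_0)$. The
  imaginary part of $e_0$ and the real and imaginary parts of the
  $e_\al$ give, after normalization, an orthonormal frame $\xi_a$ for
  the level sets of $r$. The brackets $[\xi_a,X]$ are tangent to these
  level sets, and
\begin{equation}\label{convex}
[\xi_a,X]\equiv k_a\xi_a\quad\text{with }k_a\in\{\tfrac12,1\},\qquad
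\nabla_Xe_i\equiv0 .
\end{equation}
  We write $\nabla^t$ for the covariant derivative along the level
  sets. Now
$$
\mathsf c(dr)^{-1}\mathcal D=\nabla_X+\textstyle\sum_a\mathsf b_a\nabla_{\xi_a},
\qquad \mathsf b_a=\mathsf c(dr)^{-1}\mathsf c(\xi_a^\flat).
$$
  The $\mathsf b_a$ are skew--adjoint, they anticommute, and $\mathsf
  b_a^2=-|dr|^{-2}$, which tends to $-\frac12$ at $Y$.

  Let $P=\nabla_X+\frac12\operatorname{div}X$, which is formally
  skew--adjoint, and let $B$ be the formally self--adjoint part of
  $\sum_a\mathsf b_a\nabla_{\xi_a}$. Then $P+B$ differs from $\mathsf
  c(dr)^{-1}\mathcal D$ by a bundle map with components in $\mathcal
  A$. Hence \eqref{dirac} gives
\begin{equation}\label{ineq}
|(P+B)U|\leq K|U| .
\end{equation}
  By \eqref{convex}, the commutator $B'=[B,P]$ has the form
$$
B'=\textstyle\sum_ak_a\mathsf b_a\nabla_{\xi_a}+O(x)\nabla^t+O(1).
$$

  Let $v$ be a section with compact support in the collar. For $a\neq
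  b$ the map $\mathsf b_b^*\mathsf b_a$ is skew--adjoint. Integrating
  by parts twice, with a partition of unity on $Y$, we see that the
  terms $\Re\langle\mathsf b_a\nabla_{\xi_a}v,\mathsf
  b_b\nabla_{\xi_b}v\rangle$ with $a\neq b$ contribute at most
  $K\|v\|(\|\nabla^tv\|+\|v\|)$. Since all $k_a$ are positive, it
  follows for large $r_0$ that
$$
\Re\langle B'v,Bv\rangle\geq\delta\|\nabla^tv\|^2-K\|v\|^2 .
$$
  For a real parameter $\tau$, write $\tau v=Bv-(B-\tau)v$. This gives
\begin{align*}
\tau\langle B'v,v\rangle&\geq\delta\|\nabla^tv\|^2-K\|v\|^2-K\|(B-\tau)v\|^2,\\
\tau^2\|v\|^2&\leq K\big(\|\nabla^tv\|^2+\|v\|^2+\|(B-\tau)v\|^2\big),
\end{align*}
  with constants independent of $\tau$. Combining these with the
  identity
$$
\|(P+B-\tau)v\|^2=\|Pv\|^2+\|(B-\tau)v\|^2+\langle B'v,v\rangle ,
$$
  we conclude that for all large $\tau$
\begin{equation}\label{carleman}
\|(P+B-\tau)v\|^2\geq\delta\tau\|v\|^2 .
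\end{equation}

  Let $\chi(r)$ be a smooth function which vanishes for $r\leq r_0+1$
  and equals one for $r\geq r_0+2$. By assumption $U$ and $\nabla U$
  decay faster than any exponential in $r$, so \eqref{carleman} extends
  to $v=e^{\tau r}\chi U$. For large $\tau$ the term coming from
  \eqref{ineq} can be absorbed, and we obtain $\|e^{\tau r}\chi U\|\leq
  Ke^{\tau(r_0+2)}$. Letting $\tau\to\infty$ shows that $U=0$ for
  $r>r_0+2$.

  Finally, applying $\mathcal D$ to \eqref{dirac} shows that
  $|\nabla^*\nabla U|\leq K(|U|+|\nabla U|)$ on each compact subset of
  $M$. By Aronszajn's theorem \cite{Aronszajn}, a solution of such an
  inequality on a connected manifold vanishes identically if it
  vanishes on an open set.
\end{proof}

\subsection{Rigidity}\label{3.3}
We can now state the first main result.

\begin{thm}\label{thm3.3}
  Let $\barm$ be a connected manifold of dimension $2m\geq4$ with
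  boundary, and let $g$ be a c--projectively compact quasi--K\"ahler
  metric on $(M,J)$. Suppose that $\partial M$ has a compact component
  $Y$ on which the induced almost CR structure is integrable.

  (1) If $g$ is Einstein and $m\geq3$, then $(g,J)$ is K\"ahler.

  (2) If $g$ is Einstein and $m=2$, then either $(g,J)$ is K\"ahler or
  its Nijenhuis tensor has order exactly $\frac32$ along $Y$.

  (3) If $g$ is $\nabla$--Einstein, then $(g,J)$ is K\"ahler.
\end{thm}
\begin{proof}
  Apart from the exception in (2), Proposition \ref{prop3.1} shows that
  $N$ vanishes to infinite order along $Y$. Then $T=0$ by Proposition
  \ref{prop3.2}.
\end{proof}

If $\barm$ is compact, then in the K\"ahler cases $M$ is a strictly
pseudoconvex complex manifold and $g$ is a complete K\"ahler--Einstein
metric of negative scalar curvature. Such a metric is unique up to
scale \cite{CY}, so $g$ is the Cheng--Yau metric of $M$.

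\section{Einstein metrics which are strictly almost K\"ahler}\label{4}

\subsection{A half conformally flat Einstein metric}\label{4.1}
In Sections \ref{4.1}--\ref{4.3}, $(i,j,k)$ is a cyclic permutation of
$(1,2,3)$ and there is no summation. On $G=SL(2,\mathbb R)$ choose left
invariant one--forms with
$$
d\si_1=\si_2\wedge\si_3,\qquad d\si_2=-\si_3\wedge\si_1,\qquad
d\si_3=\si_1\wedge\si_2 .
$$
Then $\si_1^2+\si_3^2$ descends to the metric of curvature $-1$ on
$G/SO(2)$. The group $G$ is a double cover of the unit tangent bundle,
and $\si_2$ is the connection form. For $1<u<3$ put
\begin{equation}\label{metric}
\begin{aligned}
g={}&\frac{4(u^2+3)}{(u^2-1)^2(9-u^2)}\,du^2
 +\frac{(3+u)(u^2+3)}{3(u-1)^2(u+1)}\,\si_1^2\\
&+\frac{(3-u)(u^2+3)}{3(u+1)^2(u-1)}\,\si_2^2
 +\frac{16u^2}{(u^2+3)(u^2-1)}\,\si_3^2 .
\end{aligned}
\end{equation}
We write this as $dt^2+\sum a_i^2\si_i^2$, where $a_i>0$ and $t$
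increases as $u$ decreases. We now use the real coframe $e^0=dt$,
$e^i=a_i\si_i$, and the frames $\Om_i^\pm=e^0\wedge e^i\pm e^j\wedge
e^k$ of the bundles $\Lambda^\pm$ of self--dual and anti--self--dual
two--forms.

\begin{prop}\label{prop4.1}
  The metric \eqref{metric} satisfies $\Ric^g=-3g$, and its
  anti--self--dual Weyl curvature vanishes.
\end{prop}
\begin{proof}
  Introduce the functions
$$
y_1=\frac{3+u}2,\qquad y_2=\frac{3-u}2,\qquad y_3=\frac{4u^2}{u^2+3},
\qquad\Theta=\sqrt{y_1y_2y_3}.
$$
  Then $a_i^2=y_i/|(y_j-1)(y_k-1)|$. Let a dot denote $\Theta\,d/dt$,
  so that
$$
\dot u=\frac{u(u^2-1)(u^2-9)}{2(u^2+3)} .
$$
  The quantities $L_i=y_i-y_j-y_k$ are
$$
L_1=\frac{u(u-1)(u-3)}{u^2+3},\quad
L_2=-\frac{u(u+1)(u+3)}{u^2+3},\quad L_3=\frac{u^2-9}{u^2+3}.
$$
  From this one reads off that
\begin{equation}\label{ode}
\dot y_i=y_i(y_i-1)L_i .
\end{equation}

  We have $de^i=h_i\,e^0\wedge e^i+\nu_i\,e^j\wedge e^k$, where $\Theta
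  h_i=\dot a_i/a_i$ and $\nu_i=\pm a_i/(a_ja_k)$. The sign is that in
  the formula for $d\si_i$, which is the sign of $y_i-1$. So
  $\nu_i=y_i(y_i-1)/\Theta$. By \eqref{ode} we have $2\Theta
  h_i=(y_i-1)L_i-y_jL_j-y_kL_k$. Putting $w_i=\Theta/y_i$, this becomes
  $h_i=w_i+\frac12(\nu_i-\nu_j-\nu_k)$. Since
  $d\Om_i^\pm=(h_j+h_k\mp\nu_i)\,e^0\wedge\Om_i^\pm$, we find
\begin{equation}\label{dOm}
d\Om^-_i=(w_j+w_k)\,e^0\wedge\Om_i^-,\qquad
d\Om^+_i=(w_j+w_k-2\nu_i)\,e^0\wedge\Om_i^+ .
\end{equation}

  The Levi--Civita connection on $\Lambda^-$ is given by the unique
  one--forms $A^i$ with
  $d\Om_i^-+A^j\wedge\Om_k^--A^k\wedge\Om_j^-=0$. By \eqref{dOm} these
  are $A^i=-w_ie^i$. Now $(a_iw_i)^2=y_jy_k/|(y_j-1)(y_k-1)|$, so
  \eqref{ode} gives $(\log a_iw_i)^{\textstyle\cdot}=-\frac12(L_j+L_k)=y_i$.
  This means that $\frac d{dt}(a_iw_i)=a_i$. Moreover,
  $w_jw_k-\nu_iw_i=y_i-(y_i-1)=1$. Hence the curvature of $\Lambda^-$
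  is
$$
dA^i+A^j\wedge A^k=-e^0\wedge e^i+e^j\wedge e^k=-\Om_i^- .
$$
  The self--dual part of this curvature is the tracefree Ricci tensor,
  and its anti--self--dual part consists of the anti--self--dual Weyl
  curvature and the scalar curvature \cite{AHS}. The formula agrees
  with the one for real hyperbolic space of curvature $-1$, which is
  the case $\nu_i=0$, $h_i=w_i=1$. The claim follows.
\end{proof}

\subsection{The symplectic form}\label{4.2}
Define positive functions $f_1$, $f_2$ on $(1,3)$ by
$$
f_1^2=\frac{(u+1)^3(3-u)}{16u},\qquad f_2^2=\frac{(u-1)^3(3+u)}{16u}.
$$

\begin{prop}\label{prop4.2}
  The form $\om=f_1\Om_1^++f_2\Om_2^+$ is the fundamental form of a
  strictly almost K\"ahler structure $(g,J)$. Explicitly,
\begin{equation}\label{prim}
\om=d\Big(\sqrt{\frac u3}\,\Big(\frac{3-u}{u-1}\,\si_1
 -\frac{3+u}{u+1}\,\si_2\Big)\Big).
\end{equation}
\end{prop}
\begin{proof}
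  The numerators of $f_1^2$ and $f_2^2$ are $8u\pm(3+6u^2-u^4)$. So
  $f_1^2+f_2^2=1$, and the self--dual form $\om$ defines an orthogonal
  almost complex structure $J$. Differentiating, we get
$$
(f_1^2)^{\textstyle\cdot}=-(f_2^2)^{\textstyle\cdot}
=\frac{3(u^2-1)^3(9-u^2)}{32u(u^2+3)} .
$$
  On the other hand, $\Theta(w_j+w_k-2\nu_i)=y_i(y_j+y_k-2y_i+2)$. For
  $i=1$ and $i=2$ this equals
$$
-\frac{3(u-1)^3(3+u)}{4(u^2+3)}\qquad\text{and}\qquad
\frac{3(u+1)^3(3-u)}{4(u^2+3)},
$$
  respectively, which is $-\dot f_i/f_i$ in both cases. By \eqref{dOm},
  the forms $f_1\Om_1^+$ and $f_2\Om_2^+$ are closed. Comparing the
  coefficients of $\si_j\wedge\si_k$, they must equal
  $d(f_1a_2a_3\si_1)$ and $-d(f_2a_3a_1\si_2)$, and this gives
  \eqref{prim}.

  By \eqref{dOm}, the connection forms of $\Lambda^+$ are multiples of
  $e^1$, $e^2$ and $e^3$, just as for $\Lambda^-$. Thus the $\Om_i^+$
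  are parallel in the $t$--direction. Since $f_1$ is not constant,
  $\nabla^g\om\neq0$.
\end{proof}

\subsection{Compactification}\label{4.3}
Let $\Gamma\subset G$ be a torsion free cocompact lattice. Then
$\Sigma=\Gamma\backslash G/SO(2)$ is a closed oriented hyperbolic
surface, and every such surface arises in this way. Let $SO(2)$ act on
$\mathbb C$ by its standard representation, and consider the closed
disc bundle
$$
\barm=(\Gamma\backslash G)\times_{SO(2)}\{z\in\mathbb C:|z|^2\leq2\}
$$
over $\Sigma$. Putting $u=3-|z|^2$ identifies the complement of the
zero section with $(\Gamma\backslash G)\times[1,3)$.

\begin{thm}\label{thm4.3}
  The tensors \eqref{metric} and \eqref{prim} extend smoothly across
  the zero section. They define a complete, strictly almost K\"ahler
  metric on $M$ with $\Ric^g=-3g$. This metric satisfies \eqref{star},
  so it is c--projectively compact, and the class $[\om]/2\pi$ is
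  integral.
\end{thm}
\begin{proof}
  Take a local section of $\Gamma\backslash G\to\Sigma$ and write
  $z=|z|e^{i\vartheta}$. Since $G$ is a double cover of the unit
  tangent bundle, for a suitable orientation of the fibres we have
$$
\si_2=2d\vartheta+\al,\qquad \si_1+i\si_3=e^{-2i\vartheta}\varphi,
$$
  with smooth local one--forms $\al$ and $\varphi$ on $\Sigma$. So the
  three forms $|z|^2\si_i$ are smooth across the zero section, and so
  are the tensors $\si_1^2+\si_3^2$ and
  $(d|z|)^2+\frac14|z|^2\si_2^2=|dz+\frac i2z\al|^2$.

  In \eqref{metric}, the coefficients of $(d|z|)^2$ and $|z|^2\si_2^2$
  are smooth functions of $u$ near $u=3$, with values $\frac12$ and
  $\frac18$ at that point. Also $a_1^2$ and $a_3^2$ are smooth with
  value $\frac32$, and their difference is a smooth multiple of
$$
y_1-y_3=\frac{(3-u)^2(u+1)}{2(u^2+3)},
$$
  hence of $|z|^4$. This shows that $g$ extends to a smooth metric on
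  $M$. The primitive in \eqref{prim} is the sum of $-\frac32\si_2$ and
  smooth multiples of $|z|^2\si_1$ and $|z|^2\si_2$. Since $d\si_2$ is
  the pullback of an area form of $\Sigma$, the form $\om$ is smooth as
  well. The integral of $\om$ over the zero section is
  $\pm3\pi\chi(\Sigma)\in2\pi\mathbb Z$, so $[\om]/2\pi$ is integral.
  By continuity, Propositions \ref{prop4.1} and \ref{prop4.2} hold on
  all of $M$.

  Now put $\rho=u-1$. We have $\om=e^0\wedge E^1+E^2\wedge e^3$, where
$$
E^1=f_1e^1+f_2e^2,\qquad E^2=f_1e^2-f_2e^1 .
$$
  So the forms of type $(1,0)$ are spanned by $\rho(e^0+iE^1)$ and
  $\sqrt\rho\,(E^2+ie^3)$. The functions $\rho\,dt/du$, $\rho a_1$,
  $\sqrt\rho\,a_2$, $\sqrt\rho\,a_3$, $f_1$ and $\rho^{-3/2}f_2$ are
  smooth at $u=1$. Hence both forms are smooth up to the boundary, with
  boundary values
$$
-\tfrac1{\sqrt2}\,d\rho+i\sqrt{\tfrac83}\,\si_1\qquad\text{and}\qquad
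\sqrt{\tfrac23}\,(\si_2+i\sqrt3\,\si_3).
$$
  Their real and imaginary parts form a coframe, so $J$ is smooth on
  $\barm$. Finally, $\theta=\frac{du}{dt}E^1$, which gives
$$
-\frac\theta{2\rho}=\frac{9-u^2}{16\sqrt{3u}}
\Big(\frac{(u+1)^2}\rho\,\si_1+\rho\,\si_2\Big).
$$
  Thus $\theta$ restricts to a non--zero multiple of the contact form
  $\si_1$ on $\partial M$. Both $-\theta/2\rho$ and the primitive in
  \eqref{prim} equal $\frac2{\sqrt3}\rho^{-1}\si_1$ up to a form which
  is smooth near $\partial M$. This proves \eqref{star}, and Lemma
  \ref{lem2.1} applies.
\end{proof}

By Theorem \ref{thm3.3}, the Nijenhuis tensor of this example has order
$\frac32$. Since the volume density grows like $\rho^{-3}$, the
Nijenhuis tensor is square integrable.

\begin{remark}\label{rem4.3}
  The CR structure on $\partial M=\Gamma\backslash G$ is given by
  $\si_2+i\sqrt3\,\si_3$ on $\ker\si_1$. Up to conjugation, the
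  boundary of the Grauert tube of radius $\ell$ around $\Sigma$ has the
  CR structure $\sin\ell\,\si_2+i\cos\ell\,\si_3$, by the description
  through Jacobi fields in \cite{LS}. So $\partial M$ is a double cover
  of the boundary of the tube of radius $\pi/6$, and the covering is
  non--trivial on each fibre circle.

  As for Rossi's example \cite{Rossi}, it follows that $\partial M$ has
  no CR embedding into any $\mathbb C^N$. Otherwise it would bound a
  normal Stein space, and the covering would extend to a finite map of
  this space onto the tube. The branch locus would be a compact
  analytic subset of a Stein manifold, hence finite. A general fibre
  circle bounds a disc which misses this set, so it would lift to a
  closed curve, a contradiction.
\end{remark}

\subsection{Higher dimensions}\label{4.4}
We conclude by showing that the properties established in Theorem
\ref{thm4.3} pass from one dimension to the next.

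\begin{thm}\label{thm4.4}
  For every $m\geq2$ there is a compact manifold $\barm$ of dimension
  $2m$ with non--empty boundary whose interior carries a complete,
  c--projectively compact, strictly almost K\"ahler metric $g$ with
  $\Ric^g=-(m+1)g$. One can choose $\barm$ to be homotopy equivalent to
  any given closed oriented surface of genus at least two.
\end{thm}
\begin{proof}
  We use induction on $m$, and require in addition that \eqref{star}
  holds and that $[\om]/2\pi$ is integral. Theorem \ref{thm4.3} is the
  case $m=2$.

  Given such a structure on $\barm$, the class $[\om_0]/2\pi$ is
  integral. So there is a Hermitean line bundle $L\to\barm$ with a
  connection, smooth up to the boundary, whose angular one--form
  $\eta_0$ on the complement of the zero section satisfies
  $d\eta_0=\om_0$. We omit pullbacks from the notation. The connection
  and $J$ define a smooth almost complex structure $\hat J$ on $L$, for
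  which $d\log|\zeta|+i\eta_0$ has type $(1,0)$, where $\zeta\in L$.
  Put
$$
\hat\rho=\rho-|\zeta|^2,\qquad \hat M=\{\hat\rho>0\}\subset L .
$$
  Extending $\barm$ and $L$ slightly beyond $\partial M$, we see that
  zero is a regular value of $\hat\rho$. So $\{\hat\rho\geq0\}$ is a
  compact manifold with smooth boundary, and it deformation retracts
  onto $\barm$.

  Over $M$, consider the connection $\eta=\eta_0-\theta/2\rho$, which
  satisfies $d\eta=\om$. The rescaling $v=\zeta/\sqrt\rho$ identifies
  $\hat M$ with the open unit disc bundle over $M$. We define
\begin{equation}\label{calabi}
\hat\om=d\Big(\frac\eta{1-|v|^2}\Big),\qquad
\hat g=\frac g{1-|v|^2}+\frac{2\big((d|v|)^2+|v|^2\eta^2\big)}{(1-|v|^2)^2}.
\end{equation}
  Both are smooth across $v=0$, and they form an almost K\"ahler
  structure for which
$$
d\log|v|+i\eta=d\log|\zeta|+i\eta_0-\frac{d\rho+i\theta}{2\rho}
$$
  and the pullbacks of $(1,0)$--forms on $M$ have type $(1,0)$. Since
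  $d\rho+i\theta$ has type $(1,0)$, the underlying almost complex
  structure is $\hat J$. It is not integrable, because $(M,J)$ is an
  almost complex submanifold.

  Next we verify \eqref{star}. We have $\hat\theta=-d\hat\rho\circ\hat
  J=\theta-2|\zeta|^2\eta_0$, and therefore
$$
-\frac{\hat\theta}{2\hat\rho}=\frac\eta{1-|v|^2}-\eta_0,\qquad
\hat\om+\tfrac12d(\hat\theta/\hat\rho)=\om_0 .
$$
  The right hand side of the second equation is smooth up to the
  boundary, and it shows that $[\hat\om]/2\pi$ is integral. On the part
  of the boundary where $\rho>0$, the form $\hat\theta$ restricts to
  $-2\rho\eta$. This is a contact form because $d\eta=\om$. At a
  boundary point with $\rho=0$ we have $\zeta=0$, and the maximal
  complex subspace is $H\oplus L$. There $d\hat\theta$ is the direct
  sum of $d\theta|_H$ and a non--zero multiple of the area form of the
  fibre, so it is again non--degenerate. By Lemma \ref{lem2.1}, $\hat
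  g$ is c--projectively compact.

  It remains to compute the Ricci tensor. Away from $v=0$, the metric
  $\hat g$ has the form $dt^2+p(t)^2\eta^2+q(t)^2g$. By O'Neill's
  formulae (see \cite{BB} and \cite[Chapter 9]{Besse}), the base enters
  the Ricci tensor of such a metric only through $\Ric^g$, through the
  divergence of $d\eta=\om$, and through the contraction
  $g(\iota_\cdot\om,\iota_\cdot\om)$ and its trace. For an almost
  K\"ahler base the divergence vanishes and the contraction equals $g$,
  exactly as for a K\"ahler base. So given that $\Ric^g=-(m+1)g$, the
  equation $\Ric^{\hat g}=-(m+2)\hat g$ is a system of ordinary
  differential equations for $p$ and $q$ that depends only on $m$.

  The functions $p$ and $q$ in \eqref{calabi} do not depend on the
  base, so it suffices to check one example. Take the unit ball in
  $\mathbb C^m$ with $\rho=1-|z|^2$ and
  $\om=-\frac12d(\theta/\rho)=-i\partial\bar\partial\log\rho$. This is
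  the complex hyperbolic metric with Einstein constant $-(m+1)$. Here
  $\om_0=0$, and for the trivial connection the construction yields the
  unit ball in $\mathbb C^{m+1}$ with
  $\hat\om=-i\partial\bar\partial\log\hat\rho$. This metric has
  Einstein constant $-(m+2)$, which completes the induction.
\end{proof}

For $m\geq3$, a dense open part of the boundary in Theorem \ref{thm4.4}
is a circle bundle over a non--integrable almost complex manifold, so
the boundary is not CR. Hence neither the integrability of the boundary
nor the restriction on the dimension can be removed from part (1) of
Theorem \ref{thm3.3}.

\end{document}
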